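\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{proposition}[theor]{Proposition}
\newtheorem{question}[theor]{Question}
\newenvironment{restated}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ros}{\mathfrak{ros}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\Spl}{\mathsf S}
\newcommand{\Unb}{\mathsf U}
\newcommand{\RR}{\mathsf R}

\begin{document}

\title[Rosenthal families on arbitrary infinite sets]
{Rosenthal families and reaping numbers on arbitrary infinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider and Mart\'{\i}nez-Celis proved that the least size of a Rosenthal
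family of subsets of $\omega$ is the reaping number $\rr$. Rosenthal's lemma
holds on every infinite cardinal $\kappa$, and we compute the corresponding
invariant $\ros_\kappa$ in ZFC for all $\kappa$, regular or singular. It is
the least size of a family in $[\kappa]^\kappa$ whose members cannot be
simultaneously split into $\kappa$ pieces. For $\kappa\leq\omega_1$ this is
the reaping number $\rr_\kappa$, while for each $\kappa\geq\omega_2$ it can be
strictly smaller. The proofs use pavings, set mappings and strong colourings
of pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an infinite cardinal. The {\sl reaping number} $\rr_\kappa$ is
the least size of a family $\F\subseteq[\kappa]^\kappa$ for which no
$X\subseteq\kappa$ satisfies $|A\cap X|=|A\setminus X|=\kappa$ for all
$A\in\F$. Thus $\rr_\omega=\rr$ (see \cite{blass}, and \cite{lh,rs} for
uncountable $\kappa$). We will also split into more than two pieces. For a
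cardinal $2\leq\theta\leq\kappa$, a function $h:\kappa\to\theta$
{\sl $\theta$-splits} $\F$ if $h[A]=\theta$ for every $A\in\F$. Put
$$\rr_\kappa(\theta)=\min\{|\F|:\F\subseteq[\kappa]^\kappa
\text{ and no function $\theta$-splits }\F\}.$$
These numbers do not increase with $\theta$, and $\rr_\kappa(2)=\rr_\kappa$.

A {\sl Rosenthal matrix on $\kappa$} is a matrix
$M=(m_{\alpha,\beta})_{\alpha,\beta<\kappa}$ of non-negative reals with
$\|M\|_\infty=\sup_\alpha\sum_\beta m_{\alpha,\beta}<\infty$. We write
$$M(\alpha,A)=\sum_{\beta\in A\setminus\{\alpha\}}m_{\alpha,\beta},$$
and say that $A$ {\sl $\varepsilon$-fragments} $M$ if
$M(\alpha,A)\leq\varepsilon$ for all $\alpha\in A$. Rosenthal stated his lemma
for an arbitrary infinite index set. In matrix form it reads as follows.

\begin{lemma}[Rosenthal \cite{rosenthal}]\label{rosenthal}
For every Rosenthal matrix $M$ on $\kappa$ and every $\varepsilon>0$, some
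$A\in[\kappa]^\kappa$ $\varepsilon$-fragments $M$.
\end{lemma}

Call $\F\subseteq[\kappa]^\kappa$ a {\sl Rosenthal family} if such an $A$ can
always be found in $\F$. Call it a {\sl binary Rosenthal family} if for every
$f:\kappa\to\kappa$ without fixed points some $A\in\F$ satisfies
$f[A]\cap A=\emptyset$. The least sizes of such families are denoted by
$\ros_\kappa$ and $\ros^{01}_\kappa$ respectively.

Rosenthal families on $\omega$ were introduced by Sobota \cite{sobota}. The
main theorem of Koszmider and Mart\'{\i}nez-Celis \cite{kmc} is the equality
$\ros_\omega=\rr$, and they also show that $\ros^{01}_\omega=\rr$. The later
papers \cite{repicky,mcz} deal with Rosenthal filters, restricted classes of
functions and dual invariants, again on $\omega$. We know of no earlier
computation of $\ros_\kappa$ for uncountable $\kappa$. Our main result removes
the restriction on the index set, with no assumption on cardinal arithmetic:

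\begin{restated}{main}
$\ros_\kappa=\ros^{01}_\kappa=\rr_\kappa(\kappa)$ for every infinite cardinal
$\kappa$.
\end{restated}

For $\kappa=\omega$ this is the theorem of \cite{kmc}, because
$\rr_\omega(\omega)=\rr$. One might expect the general answer to be
$\rr_\kappa$. The second result says exactly when this is provable, and shows
that the large number of pieces in Theorem \ref{main} is needed.

\begin{restated}{reaping}
We have $\ros_\kappa\leq\rr_\kappa$, with equality if $\kappa\leq\omega_1$.
If GCH holds, $\theta$ is an infinite regular cardinal with $\theta^+<\kappa$,
and $\mu>\kappa^+$ is a cardinal, then in a cardinal preserving extension
$$\ros_\kappa=\kappa^+<\mu\leq\rr_\kappa(\theta)\leq\rr_\kappa.$$
In particular $\ros_\kappa<\rr_\kappa$ can be forced for any
$\kappa\geq\omega_2$.
\end{restated}

The argument of \cite{kmc} paves a matrix by finitely many sets, deduces that
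small families can be split into two pieces, and repeats this $\omega$ times.
Together with Ulam's matrix argument \cite{ulam} this also handles $\omega_1$.
By Theorem \ref{reaping} it cannot go further, since splitting into two pieces
need not give splitting into $\omega_1$ pieces. So the pieces have to be
extracted from the matrices themselves.

For regular $\kappa$ we choose a long sequence of matrices, each defeating
sets built from the earlier ones, and mark a point by the stages at which a
certain ordinal attached to it decreases. This use of well-foundedness is
adapted from the proof that a uniform ultrafilter on a regular $\kappa$ with no
least unbounded function is $(\omega,\mu)$-regular for all $\mu<\kappa$ (see
Kanamori \cite{kanamori}). For singular $\kappa$ a set of size $\kappa$ is a
union of $\cf\kappa$ smaller blocks, and the entries joining different blocks
need a separate argument. There we also use a colouring theorem of Shelah
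\cite{shelah}.

Two natural problems are not settled here.

\begin{question}
Is $\ros_\kappa=\rr_\kappa$ for every strongly inaccessible $\kappa$?
\end{question}

\begin{question}
For uncountable $\kappa$, does $\ros_\kappa$ change if the rows of $M$ are
replaced by uniformly bounded finitely additive measures on $\wp(\kappa)$?
\end{question}

Section 2 contains basic facts about splitting, pavings and set mappings.
Regular cardinals are treated in Section 3 and singular ones in Section 4. In
Section 5 we deduce the two theorems. Apart from standard set theory we quote
three results: the paving theorem, Shelah's colouring theorem and Hajnal's free
set theorem. Each is stated where it is used.

\section{Rosenthal matrices and split families}

Note that $\rr_\kappa(\kappa)>\kappa$: given $\kappa$ sets $A$, list the pairs
$(A,i)$ with $i<\kappa$ in order type $\kappa$, and for each of them give the
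value $i$ to a new point of $A$.

In Sections 2--4 we fix a cardinal $\lambda\geq\kappa$ and call a family
{\sl small} if it has at most $\lambda$ members. Unless stated otherwise,
families consist of elements of $[\kappa]^\kappa$. We use two operations which
preserve smallness.

First, $\F^*$ is obtained by cutting each member of $\F$ into $\kappa$
disjoint sets of size $\kappa$. A set which meets all members of $\F^*$ meets
each member of $\F$ in $\kappa$ points. In particular
$\rr_\kappa(2)=\rr_\kappa$.

Second, the {\sl copy} of $B\subseteq\kappa$ in $A\in[\kappa]^\kappa$ is the
image of $B$ under the increasing enumeration of $A$. The {\sl hereditary
closure} of $\F$ is the least family which contains $\kappa$ and, with each of
its members $A$, contains the copies in $A$ of all members of $\F$.

\subsection{Splitting into many pieces}

Let $\Spl(\theta)$ be the statement that every small family is $\theta$-split
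by some function, that is, $\lambda<\rr_\kappa(\theta)$. Using $\F^*$, we may
then require each value to be taken $\kappa$ times on each member of $\F$.

A {\sl set mapping} is a function $H:\kappa\to\wp(\kappa)$. It is
{\sl countable} if all its values are countable. We put
$H[A]=\bigcup_{\alpha\in A}H(\alpha)$.

\begin{lemma}\label{select}
Let $\theta\leq\kappa$. Suppose that for every small $\F$ there are a cardinal
$2\leq\mu<\cf\kappa$ for which $\Spl(\mu)$ holds and a set mapping $H$ with
values of size at most $\mu$ such that $\theta\subseteq H[A]$ for all
$A\in\F$. Then $\Spl(\theta)$ holds.
\end{lemma}

\begin{proof}
Given $\F$, take $\mu$ and $H$ for $\F^*$. Choose $h_\xi:\kappa\to\theta$ for
$\xi<\mu$ with $H(\alpha)\cap\theta\subseteq\{h_\xi(\alpha):\xi<\mu\}$ for all
$\alpha$. Since $\mu<\cf\kappa$, for every $A\in\F$ and $i<\theta$ there is
$\xi<\mu$ such that $A\cap h_\xi^{-1}\{i\}$ has size $\kappa$. If $g$
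$\mu$-splits all the sets so obtained, then
$\alpha\mapsto h_{g(\alpha)}(\alpha)$ $\theta$-splits $\F$.
\end{proof}

\begin{lemma}\label{steps} $ $
\begin{enumerate}
\item $\Spl(2)$ implies $\Spl(\omega)$.
\item If $\kappa=\mu^+$, then $\Spl(\mu)$ implies $\Spl(\kappa)$.
\item If $\kappa$ is singular and $\Spl(\theta)$ holds for all
$\theta<\kappa$, then $\Spl(\kappa)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a small $\F$, choose recursively $X_n$ which cuts each set
$A\setminus\bigcup_{l<n}X_l$, $A\in\F$, into two parts of size $\kappa$. Send
$\alpha$ to the least $n$ with $\alpha\in X_n$, or to $0$ if there is none.

(2) Apply Lemma \ref{select} to $H(\alpha)=\{\beta:\beta<\alpha\}$.

(3) Let $(\kappa_k)_{k<\cf\kappa}$ be infinite cardinals cofinal in $\kappa$,
and let $g$ $\cf\kappa$-split $\F^*$. On $g^{-1}\{k\}$ use a function which
$\kappa_k$-splits $\{A\cap g^{-1}\{k\}:A\in\F\}$.
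\end{proof}

\subsection{Rosenthal families and pavings}

The paving theorem (due to Bourgain, see \cite{bt}; a combinatorial proof is
in \cite[Section 3]{kmc}) says that for every $\varepsilon>0$ there is
$l<\omega$ such that, for every Rosenthal matrix $M$ on $\omega$, one can
partition $\omega$ into $l$ sets which $\varepsilon\|M\|_\infty$-fragment $M$.
A set $\delta$-fragments a matrix as soon as all its finite subsets do. So, by
the compactness of $l^\kappa$, the theorem holds on every $\kappa$. The next
proposition is what the method of \cite{kmc} gives in general.

\begin{proposition}\label{easy}
$\rr_\kappa(\kappa)\leq\ros^{01}_\kappa\leq\ros_\kappa\leq\rr_\kappa$.
\end{proposition}

\begin{proof}
Let $|\F|<\rr_\kappa(\kappa)$ and let $h$ $\kappa$-split $\F^*$. Put
$f(\alpha)=h(\alpha)$ if $h(\alpha)\neq\alpha$, and $f(\alpha)=\alpha+1$
otherwise. Then $f[A]=\kappa$ for all $A\in\F$, so $\F$ is not a binary
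Rosenthal family. For the second inequality, associate with $f$ the matrix
with entries $1$ at the places $(\alpha,f(\alpha))$ and $0$ elsewhere.

Finally, suppose that no function $2$-splits $\F$, and let $\G$ be the
hereditary closure of $\F$, so that $|\G|\leq|\F|$. For every
$X\subseteq\kappa$, each member of $\G$ has a subset in $\G$ which is included
in $X$ or disjoint from $X$. Hence every finite partition of $\kappa$ has a
piece which includes a member of $\G$. By the paving theorem $\G$ is a
Rosenthal family.
\end{proof}

\subsection{Set mappings}

For a Rosenthal matrix $M$ we have the countable set mapping
$F_M(\alpha)=\{\beta\neq\alpha:m_{\alpha,\beta}>0\}$.

Say that $b\subseteq\kappa$ is {\sl separated} for a set mapping $T$ if
$T(\alpha)\cap[\beta,\beta']=\emptyset$ whenever $\alpha,\beta,\beta'\in b$,
$\beta\leq\beta'$ and $\alpha\notin[\beta,\beta']$. Here and below intervals
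are intervals of ordinals. Subsets of separated sets are separated. The
following is a standard weak form of the $\Delta$-system lemma.

\begin{lemma}\label{separated}
Suppose that $\mu$ is infinite, the values of $T$ have size at most $\mu$, and
$\chi>\mu^+$ is regular. Then every subset of $\kappa$ of order type $\chi$ has
a subset of order type $\chi$ which is separated for $T$.
\end{lemma}

\begin{proof}
Let $(\alpha_\xi)_{\xi<\chi}$ be the increasing enumeration of the set, and put
$s_\xi=\sup_{\zeta<\xi}\alpha_\zeta$ for $\xi\leq\chi$. If $\xi<\chi$ has
cofinality $\mu^+$, then $T(\alpha_\xi)\cap s_\xi\subseteq\alpha_\zeta$ for
some $\zeta<\xi$. By the pressing down lemma one $\zeta$ works for a stationary
set of such $\xi$. Thin this set out to an unbounded $S\subseteq\chi$ such that
$T(\alpha_\xi)\cap s_\chi\subseteq\alpha_{\xi'}$ for all $\xi<\xi'$ in $S$.
Then $\{\alpha_\xi:\xi\in S\}$ is separated.
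\end{proof}

Given a sequence $(F_i)_{i<\theta}$ of set mappings, we always write
$$T_i(\alpha)=\bigcup_{j<i}F_j(\alpha).$$
For $\alpha,\sigma<\kappa$ the set of {\sl records} is
$$\Rec(\alpha,\sigma)=\{i<\theta:\text{ some }u\in F_i(\alpha)
\text{ satisfies }u\geq\sigma\text{ and }
T_i(\alpha)\cap[\sigma,u]=\emptyset\}.$$
This set is finite, because the witnesses $u$ strictly decrease as $i$
increases. Consequently, for every countable set mapping $F$ the set mapping
\begin{equation}\label{H}
H(\alpha)=\bigcup_{\sigma\in F(\alpha)}\Rec(\alpha,\sigma)
\end{equation}
is countable as well.

\section{The Rosenthal number of a regular cardinal}

In this section and the next we assume that $\lambda<\ros_\kappa$, and our aim
is to prove $\Spl(\kappa)$. By Proposition \ref{easy} and Lemma
\ref{steps}(1), $\Spl(\omega)$ holds. Since matrices can be rescaled, we also
have:
\begin{itemize}
\item[$(\RR)$] For every small $\F$ there is a Rosenthal matrix $M$ such that
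each $A\in\F$ has a point $\alpha$ with $M(\alpha,A)\geq1$.
\end{itemize}

\begin{lemma}\label{lower}
Let $\kappa$ be regular and uncountable. For every small $\F$ there is a
countable set mapping $F$ such that each $A\in\F$ contains points
$\beta\leq\beta'<\alpha$ with $F(\alpha)\cap[\beta,\beta']\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $M$ be given by $(\RR)$ for the family of all nonempty final segments of
members of $\F$. Obtain $F(\alpha)$ by adding to $F_M(\alpha)$ the least
$\gamma$ with $\alpha\in F_M(\gamma)$, if there is one.

Fix $A\in\F$ and let $\beta=\min A$. The set
$\bigcup_{\gamma<\beta}F_M(\gamma)$ is bounded in $\kappa$. So above it there
are $\beta'<\alpha$ in $A$ with $\beta'\in F_M(\alpha)$ or
$\alpha\in F_M(\beta')$. In the first case we are done. In the second case the
least $\gamma$ with $\alpha\in F_M(\gamma)$ lies in $[\beta,\beta']$.
\end{proof}

\begin{proposition}\label{regular}
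If $\kappa$ is regular and $\lambda<\ros_\kappa$, then $\Spl(\kappa)$ holds.
\end{proposition}

\begin{proof}
For $\kappa\leq\omega_1$ use $\Spl(\omega)$ and Lemma \ref{steps}(2). Let
$\kappa\geq\omega_2$. Put $\theta=\mu$ if $\kappa=\mu^+$, and $\theta=\kappa$
if $\kappa$ is a limit cardinal. By Lemma \ref{steps}(2) it is enough to prove
$\Spl(\theta)$. Note that $(|i|+\omega)^+<\kappa$ for $i<\theta$.

Fix a small $\F$. We construct countable set mappings $F_i$, $i<\theta$, by
recursion. At stage $i$ use Lemma \ref{separated} to choose, for each
$A\in\F$, a set $B_{A,i}\in[A]^\kappa$ separated for $T_i$. Let $F_i$ be given
by Lemma \ref{lower} for all nonempty final segments of these sets.

For fixed $A$ and $i$ we can now choose, by recursion on $\xi<\kappa$,
ordinals
$$\beta_\xi\leq u_\xi\leq\beta'_\xi<\alpha_\xi$$
such that $\beta_\xi,\beta'_\xi,\alpha_\xi\in B_{A,i}$,
$u_\xi\in F_i(\alpha_\xi)$, and $\beta_\xi>\alpha_\zeta$ for all $\zeta<\xi$.
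Let $C_{A,i}=\{\alpha_\xi:\xi<\kappa\}$.

Apply Lemma \ref{lower} once more, to the small family of all the sets
$C_{A,i}$. This gives a countable set mapping $F$, and we define $H$ by
(\ref{H}). For every $A$ and $i$ there are $\beta\leq\beta'<\alpha_\xi$ in
$C_{A,i}$ and $\sigma\in F(\alpha_\xi)\cap[\beta,\beta']$. Then
$$\beta\leq\sigma<u_\xi\leq\beta'_\xi<\alpha_\xi.$$
As $B_{A,i}$ is separated, $T_i(\alpha_\xi)$ misses $[\sigma,u_\xi]$. Hence
$i\in\Rec(\alpha_\xi,\sigma)\subseteq H[A]$. So $\theta\subseteq H[A]$ for all
$A\in\F$, and Lemma \ref{select} applies with $\mu=\omega$.
\end{proof}

\section{The Rosenthal number of a singular cardinal}

We still assume $\lambda<\ros_\kappa$. Let $\kappa$ be singular,
$\tau=\cf\kappa$, and let $(\kappa_k)_{k<\tau}$ be a strictly increasing
sequence of regular cardinals above $\tau$ with supremum $\kappa$. For a
regular $\nu<\kappa$ we consider a weakening of $\Spl(\nu)$:
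\begin{itemize}
\item[$\Unb(\nu)$:] For every small $\F$ there is $g:\kappa\to\nu$ such that
$g[A]$ is unbounded in $\nu$ for all $A\in\F$.
\end{itemize}

\subsection{Three kinds of pairs}

A {\sl block sequence} is a sequence $\vec b=(b_k)_{k<\tau}$ of pairwise
disjoint subsets of $\kappa$ with $|b_k|=\kappa_k$. Its union is denoted by
$\bigcup\vec b$. Any family of pairwise disjoint sets whose sizes are smaller
than $\kappa$ and cofinal in $\kappa$ can be {\sl shrunk} to a block sequence,
by choosing $\tau$ of the sets and a subset of each.

We say that $\vec b$ {\sl refines} $\vec c$ if distinct blocks of $\vec b$ are
included in distinct blocks of $\vec c$. If
$\bigcup\vec b\subseteq\bigcup\vec c$, then $\vec b$ and $\vec c$ have a common
refinement. Indeed, each $b_k$ meets some $c_l$ in $\kappa_k$ points, and then
$l\geq k$. Choose $\tau$ such intersections with distinct $k$'s and distinct
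$l$'s, and shrink them.

A pair $(\alpha,\beta)$ of distinct points of $\bigcup\vec b$ is of kind
$\downarrow$ if the points are in the same block and $\beta<\alpha$, of kind
$\uparrow$ if they are in the same block and $\beta>\alpha$, and of kind
$\times$ if they are in different blocks. Refinements and copies preserve the
kinds. The {\sl $t$-weight} of $\alpha\in\bigcup\vec b$ for a matrix $M$ is the
sum of $m_{\alpha,\beta}$ over all $\beta$ such that $(\alpha,\beta)$ is of
kind $t$. Consider the statements:
\begin{itemize}
\item[$(\RR_t)$] For every small family of block sequences there is a
Rosenthal matrix for which each of the sequences has a point of $t$-weight at
least $1$.
\end{itemize}

\begin{lemma}\label{three}
At least one of $(\RR_\downarrow)$, $(\RR_\uparrow)$, $(\RR_\times)$ holds.
\end{lemma}

\begin{proof}
Otherwise let $\G_\downarrow,\G_\uparrow,\G_\times$ be counterexamples. For
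$\vec c\in\G_\downarrow$ and $\vec b\in\G_\uparrow$, choose a common refinement
of $\vec c$ and the copy of $\vec b$ in $\bigcup\vec c$. These refinements form
a small family $\G'$. Given a matrix, first choose $\vec c$ with all
$\downarrow$-weights below $1$, and then $\vec b$ whose copy in $\bigcup\vec c$
has all $\uparrow$-weights below $1$. The corresponding member of $\G'$ has
both properties.

Repeating this with $\G'$ and $\G_\times$, we get a small family which for
every matrix has a member $\vec d$ with all weights of the three kinds below
$1$. Then $\bigcup\vec d$ $3$-fragments the matrix. By rescaling, the sets
$\bigcup\vec d$ form a small Rosenthal family, a contradiction.
\end{proof}

\subsection{Pairs inside blocks}

\begin{lemma}\label{inside}
If $(\RR_\downarrow)$ or $(\RR_\uparrow)$ holds, then for every small $\F$
there is a countable set mapping $H$ with $H[A]=\kappa$ for all $A\in\F$.
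\end{lemma}

\begin{proof}
Fix $\F$. There are three cases. In the first and the third we construct
countable set mappings $F_i$, $i<\kappa$, by recursion. The values of $T_i$
then have size at most $|i|+\omega<\kappa$. So by Lemma \ref{separated} every
set of size $\kappa$ has subsets of every regular order type below $\kappa$
which are separated for $T_i$.

\medskip
\noindent{\sl Case 1: $(\RR_\downarrow)$ holds.}
At stage $i$ choose in each $A\in\F$ pairwise disjoint sets $c_k$, $k<\tau$, of
order type $\kappa_{k+1}$, each separated for $T_i$. Cut $c_k$ into consecutive
segments $c_k^\xi$, $\xi<\kappa_{k+1}$, of order type $\kappa_k$. For every
$\xi<\kappa$ shrink $\{c_k^\xi:\kappa_{k+1}>\xi\}$ to a block sequence. Apply
$(\RR_\downarrow)$ to these sequences, for all $A$ and $\xi$. Let $M$ be the
resulting matrix and $F_i=F_M$.

Fix $A$. Call a segment {\sl good} if it contains points $u<\alpha$ with
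$u\in F_i(\alpha)$, and mark one such $\alpha$ in each good segment. Every
$\xi<\kappa$ gives a good segment, so there are $\kappa$ of them. Since
$\tau<\kappa$, the numbers of marked points in the sets $c_k$ are cofinal in
$\kappa$. Shrink the sets of marked points of the $c_k$'s to a block sequence
$\vec b_{A,i}$. If $\sigma<\alpha$ are in one of its blocks, then there is
$u\in F_i(\alpha)$ with $\sigma<u<\alpha$, and all three points are in the same
separated set $c_k$. Thus
$$i\in\Rec(\alpha,\sigma)\quad\text{for every pair $(\alpha,\sigma)$ of kind
$\downarrow$ in }\vec b_{A,i}.$$
After the recursion apply $(\RR_\downarrow)$ to all the $\vec b_{A,i}$, getting
a matrix $N$. Then (\ref{H}) with $F=F_N$ defines the required $H$.

\medskip
\noindent{\sl Case 2: there is an infinite $\mu<\kappa$ such that for every
small family some equivalence relation on $\kappa$, with classes of size at
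most $\mu$, relates two distinct points of each member.}

Build an increasing sequence of equivalence relations $E_i$, $i<\kappa$, with
classes of size at most $\mu+|i|$. Start with equality and take unions at
limits. Given $E_i$, choose in each $A\in\F$ a set of $\kappa$ pairwise
$E_i$-inequivalent points. Apply the hypothesis to these sets, and let
$E_{i+1}$ be generated by $E_i$ and the relation obtained. The sets
$$H(\alpha)=\{i<\kappa:\min[\alpha]_{E_{i+1}}<\min[\alpha]_{E_i}\}$$
are finite. Each $A\in\F$ has two points which are $E_{i+1}$-equivalent but not
$E_i$-equivalent, and one of them satisfies $i\in H(\alpha)$.

\medskip
\noindent{\sl Case 3: $(\RR_\uparrow)$ holds and Case 2 fails.}
Take the union of counterexamples to Case 2 for $\mu=\kappa_k$, $k<\tau$. This
is a small family $\G$ such that every equivalence relation whose classes have
sizes bounded below $\kappa$ is trivial on some member of $\G$.

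At stage $i$ choose in each $A\in\F$ a block sequence $\vec c$ whose blocks are
separated for $T_i$. For every $G\in\G$ choose a refinement of $\vec c$ which
lies inside the copy of $G$ in $\bigcup\vec c$. Apply $(\RR_\uparrow)$ to these
refinements, for all $A$ and $G$. Let $M$ be the resulting matrix and
$F_i=F_M$.

Fix $A$ and its $\vec c$. For $u\in c_k$ let
$$P_u=\{\alpha\in c_k:\alpha<u\text{ and }u\in F_i(\alpha)\}.$$
We claim that the sizes of the sets $P_u$ are cofinal in $\kappa$. Suppose they
are at most $\mu$, where $\omega\leq\mu<\kappa$. Consider the graph on
$\bigcup\vec c$ joining each $u$ to the points of $P_u$. As $F_i$ is countable,
the degrees, and hence the sizes of the components, are at most $\mu$. But the
copy of each $G\in\G$ contains an edge, contrary to the choice of $\G$.

So we can choose sets $P_u$ in distinct blocks of $\vec c$ and shrink them to a
block sequence $\vec b_{A,i}$. If $\alpha<\sigma$ are in one of its blocks,
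then there is $u\in F_i(\alpha)$ with $\alpha<\sigma<u$, and all three points
are in the same separated set $c_k$. Thus $i\in\Rec(\alpha,\sigma)$ for every
pair $(\alpha,\sigma)$ of kind $\uparrow$ in $\vec b_{A,i}$. We finish as in
Case 1, using $(\RR_\uparrow)$.
\end{proof}

\subsection{Pairs across blocks}

\begin{lemma}\label{across}
If $(\RR_\times)$ holds and $\theta$ is regular with $\tau<\theta<\kappa$, then
at least one of $\Unb(\theta)$, $\Unb(\theta^+)$, $\Unb(\theta^{++})$ holds.
\end{lemma}

\begin{proof}
Suppose not, and let $\nu=\theta^{++}$. Let $\G$ be the hereditary closure of
the union of three counterexamples. Then $\G$ is small and:
\begin{itemize}
\item[(a)] every function from a set $A\in\G$ into $\theta$, $\theta^+$ or
$\nu$ is bounded on some $A'\subseteq A$ in $\G$.
\end{itemize}
Fix injections $e_\gamma:\gamma\to|\gamma|$ for $\gamma<\nu$, and let
$$\K=\big\{e_\gamma^{-1}[e_{\gamma'}^{-1}[\gamma'']]:
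\gamma<\nu,\ \gamma'<\theta^+,\ \gamma''<\theta\big\}.$$
This family consists of at most $\nu$ subsets of $\nu$, each of size less than
$\theta$. We have:
\begin{itemize}
\item[(b)] if $A\in\G$ and $K_\alpha\in[\nu]^{\leq\tau}$ for $\alpha\in A$,
then there are $A'\subseteq A$ in $\G$ and $K\in\K$ with $K_\alpha\subseteq K$
for all $\alpha\in A'$.
\end{itemize}
To see this, use (a) three times, to bound $\sup K_\alpha$ below some $\gamma$,
then $\sup e_\gamma[K_\alpha]$ below some $\gamma'$, and then
$\sup e_{\gamma'}[e_\gamma[K_\alpha]]$ below some $\gamma''$.

Since $(\RR_\times)$ does not refer to the order of $\kappa$, we may use it on
the set $\kappa\times\nu$. We construct countable set mappings $F_j$,
$j<\theta$, on this set. For $j\leq\theta$ let
$\varphi^j_\alpha(z)\subseteq\nu$ be the set of second coordinates of the
points of $\bigcup_{l<j}F_l(\alpha,z)$. For $A\in\G$ and $K\in\K$, a block
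sequence is called {\sl $(A,K,j)$-free} if it has the form
$(a_k\times\{z_k\})_{k<\tau}$, where $a_k\subseteq A$, the $z_k$ are distinct
elements of $K$, and
$$z_l\notin\varphi^j_\alpha(z_k)\quad\text{whenever $l\neq k$ and
$\alpha\in a_k$.}$$
At stage $j$ choose an $(A,K,j)$-free sequence for every pair $(A,K)$ which has
one. Apply $(\RR_\times)$ to the chosen sequences, getting $M$, and put
$F_j=F_M$. This ensures:
\begin{itemize}
\item[(c)] the sequence chosen for $(A,K)$ at stage $j$ is not
$(A,K,j+1)$-free.
\end{itemize}

We will contradict (c). The values of $\varphi^\theta_\alpha$ have size at most
$\theta$. So by Lemma \ref{separated} there is, for each $\alpha<\kappa$, an
unbounded $Z_\alpha\subseteq\nu$ separated for $\varphi^\theta_\alpha$. By (a)
there are $A_0\in\G$ and $\delta<\nu$ with $\min Z_\alpha<\delta$ for all
$\alpha\in A_0$. For such $\alpha$ let $K_\alpha$ consist of the first $\tau$
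elements of $Z_\alpha\setminus\delta$, and let $\eta_\alpha=\sup K_\alpha$.
Then $\cf\eta_\alpha=\tau$. As $Z_\alpha$ is separated, is unbounded and begins
below $\delta$, we have
\begin{equation}\label{gap}
\varphi^\theta_\alpha(z)\subseteq\delta\cup(\gamma,\gamma')
\quad\text{for all }\gamma<z<\gamma'\text{ in }K_\alpha.
\end{equation}
By (b) there are $A_1\subseteq A_0$ in $\G$ and $K\in\K$ with
$K_\alpha\subseteq K$ for $\alpha\in A_1$. Since $|K|<\theta$ and $\theta$ is
regular, each $\alpha$ has some $j<\theta$ such that
\begin{equation}\label{stable}
\varphi^j_\alpha(z)\cap K=\varphi^\theta_\alpha(z)\cap K
\quad\text{for all }z\in K.
\end{equation}
By (a) there are $A\subseteq A_1$ in $\G$ and a single $j<\theta$ such that
(\ref{stable}) holds for all $\alpha\in A$. Consequently every $(A,K,j)$-free
sequence is $(A,K,j+1)$-free. To contradict (c) it remains to show that an
$(A,K,j)$-free sequence exists.

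Let $\chi_k=\max(\kappa_k,\nu^+)$. Let $\rho_k<\nu$ be the least ordinal such
that $\eta_\alpha=\rho_k$ for at least $\chi_k$ points $\alpha\in A$. It exists
because $\chi_k<\kappa$, and the sequence $(\rho_k)_{k<\tau}$ is nondecreasing.
We choose $\gamma_k<z_k<\gamma'_k<\rho_k$ and $a_k$ by recursion on $k<\tau$.
Given the earlier choices, $s=\sup_{l<k}\gamma'_l$ is smaller than $\rho_k$,
because $\cf\rho_k=\tau$. So for each $\alpha\in A$ with $\eta_\alpha=\rho_k$
the set $K_\alpha$ has three elements above $s$. As $\chi_k>\nu$ is regular,
one triple $s<\gamma_k<z_k<\gamma'_k$ is included in $K_\alpha$ for $\chi_k$
such points $\alpha$. Let $a_k$ consist of $\kappa_k$ of them.

If $l\neq k$, then $z_l\geq\delta$ and $z_l\notin(\gamma_k,\gamma'_k)$. By
(\ref{gap}), the sequence $(a_k\times\{z_k\})_{k<\tau}$ is $(A,K,\theta)$-free,
and hence $(A,K,j)$-free.
\end{proof}

\subsection{From unbounded functions to surjections}

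We use Shelah's theorem that $\mathrm{Pr}_1(\nu,\nu,\nu,\chi)$ holds when
$\chi$ is an infinite regular cardinal and $\nu=\chi^{++}$ \cite{shelah}. It
provides a colouring $c_\nu:[\nu]^2\to\nu$ with the following property. For
every $i<\nu$, each family of $\nu$ pairwise disjoint nonempty subsets of $\nu$
of size less than $\chi$ has two members $a,b$ which are {\sl $i$-joined}, that
is, $c_\nu(x,y)=i$ for all $x\in a$ and $y\in b$.

\begin{lemma}\label{homogeneous}
Let $\chi$ be regular, $\nu=\chi^{++}$ and $i<\nu$.
\begin{enumerate}
\item Every $Z\in[\nu]^\nu$ has a subset of size $\chi$ on whose pairs $c_\nu$
is constantly $i$.
\item If $\tau<\chi$ and $Z_k\in[\nu]^\nu$ for $k<\tau$, then there are
distinct $z_k\in Z_k$ with $c_\nu(z_k,z_l)=i$ for all $k\neq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every family as in Shelah's theorem has $\chi$ pairwise $i$-joined members.
Otherwise remove from it, one after another, $\nu$ pairwise $i$-joined
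subfamilies, each maximal in what remains. Their unions have size less than
$\chi$, so two of the unions are $i$-joined. This contradicts the maximality of
the earlier of the two subfamilies.

For (1) apply this to singletons. For (2) apply it to $\nu$ pairwise disjoint
sets of size $\tau$, each meeting every $Z_k$, and take $z_k$ from the $k$-th
set obtained.
\end{proof}

\begin{lemma}\label{onto}
Suppose that $\Unb(\chi^{++})$ holds for arbitrarily large regular
$\chi<\kappa$. If $(\RR_\times)$ holds or $\tau=\omega$, then $\Spl(\kappa)$
holds.
\end{lemma}

\begin{proof}
By Lemma \ref{steps}(3) it suffices to prove $\Spl(\nu)$ whenever
$\nu=\chi^{++}$, $\chi$ is regular, $\tau<\chi<\kappa$ and $\Unb(\nu)$ holds.
Fix a small $\F$, and let $g:\kappa\to\nu$ be unbounded on each member of
$\F^*$. Then the sets
$$A^{>z}=\{\alpha\in A:g(\alpha)>z\}\qquad(A\in\F,\ z<\nu)$$
have size $\kappa$. We will find $d:[\kappa]^2\to\kappa$ and a Rosenthal matrix
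$M$ such that
$$H(\alpha)=\big\{i<\nu:
M\big(\alpha,\{\beta\neq\alpha:d(\alpha,\beta)=i\}\big)\geq1\big\}$$
satisfies $H[A]=\nu$ for all $A\in\F$. Since $|H(\alpha)|\leq\|M\|_\infty$,
Lemma \ref{select} with a finite $\mu$ will then give $\Spl(\nu)$.

Assume first $(\RR_\times)$. Put $d(\alpha,\beta)=c_\nu(g(\alpha),g(\beta))$ if
$g(\alpha)\neq g(\beta)$, and $d(\alpha,\beta)=0$ otherwise. Fix $A\in\F$ and
$i<\nu$. As all the sets $A^{>z}$ have size $\kappa$, each
$$Z_k=\{z<\nu:|A\cap g^{-1}\{z\}|\geq\kappa_k\}$$
is unbounded in $\nu$. Take $z_k\in Z_k$ from Lemma \ref{homogeneous}(2), and a
block sequence with $b_k\subseteq A\cap g^{-1}\{z_k\}$. All its pairs of kind
$\times$ have $d$-colour $i$. Applying $(\RR_\times)$ to these sequences, for
all $A$ and $i$, we get $M$.

Now assume $\tau=\omega$. Put $\nu_0=\nu$ and $g_0=g$. For $k\geq1$ choose
regular $\chi_k$ with $\kappa_k\leq\chi_k<\kappa$ so that the cardinals
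$\nu_k=\chi_k^{++}$ satisfy $\Unb(\nu_k)$ and $\nu_0<\nu_1<\cdots$. Let
$g_k:\kappa\to\nu_k$ be unbounded on all the sets $A^{>z}$. Put
$$d(\alpha,\beta)=c_{\nu_l}(g_l(\alpha),g_l(\beta)),$$
where $l$ is least with $g_l(\alpha)\neq g_l(\beta)$, and $d(\alpha,\beta)=0$
if there is no such $l$.

Fix $A\in\F$ and $i<\nu$. For $k\geq1$ the set
$$Z_k=\{z<\nu:g_k\text{ is unbounded on }A\cap g^{-1}\{z\}\}$$
is unbounded in $\nu$, since $\nu_k>\nu$ is regular. Take $z_k\in Z_k$ from
Lemma \ref{homogeneous}(2). In $A\cap g^{-1}\{z_k\}$ there is a set of size
$\nu_k$ on which $g_k$ is one-to-one and the finitely many functions $g_l$,
$l<k$, are constant. By Lemma \ref{homogeneous}(1) it has a subset $b_k$ of
size $\chi_k$ on whose pairs $d$ is constantly $i$. Then
$\bigcup_{k\geq1}b_k$ is a subset of $A$ of size $\kappa$, and all its pairs
have $d$-colour $i$. Applying $(\RR)$ to these sets, for all $A$ and $i$, we
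get $M$.
\end{proof}

\begin{proposition}\label{singular}
If $\kappa$ is singular and $\lambda<\ros_\kappa$, then $\Spl(\kappa)$ holds.
\end{proposition}

\begin{proof}
Suppose that $(\RR_\times)$ holds. Apply Lemma \ref{across} to
$\theta=\chi^{++}$, where $\chi$ is any regular cardinal between $\tau$ and
$\kappa$. Each of $\theta,\theta^+,\theta^{++}$ is the double successor of a
regular cardinal, so Lemma \ref{onto} applies.

Otherwise, by Lemmas \ref{three} and \ref{inside}, every small $\F$ has a
countable set mapping $H$ with $H[A]=\kappa$ for all $A\in\F$. If
$\tau>\omega$, then Lemma \ref{select} with $\mu=\omega$ gives $\Spl(\kappa)$.
If $\tau=\omega$, then the functions $\alpha\mapsto\sup(H(\alpha)\cap\nu)$ show
that $\Unb(\nu)$ holds for every regular uncountable $\nu<\kappa$, and Lemma
\ref{onto} applies again.
\end{proof}

\section{Rosenthal numbers and reaping numbers}

\begin{theor}\label{main}
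$\ros_\kappa=\ros^{01}_\kappa=\rr_\kappa(\kappa)$ for every infinite cardinal
$\kappa$.
\end{theor}

\begin{proof}
By Proposition \ref{easy} we only need $\ros_\kappa\leq\rr_\kappa(\kappa)$. Let
$\lambda=\rr_\kappa(\kappa)$, so that $\lambda>\kappa$. If
$\lambda<\ros_\kappa$, then Proposition \ref{regular} or Proposition
\ref{singular} gives $\Spl(\kappa)$, that is, $\lambda<\rr_\kappa(\kappa)$.
This is impossible.
\end{proof}

The last proof uses Hajnal's free set theorem \cite{hajnal}: if $\chi<\kappa$
and $F$ is a set mapping on $\kappa$ with $|F(\alpha)|<\chi$ for all $\alpha$,
then there is $A\in[\kappa]^\kappa$ with $\beta\notin F(\alpha)$ for all
distinct $\alpha,\beta\in A$.

\begin{theor}\label{reaping}
We have $\ros_\kappa\leq\rr_\kappa$, with equality if $\kappa\leq\omega_1$.
If GCH holds, $\theta$ is an infinite regular cardinal with $\theta^+<\kappa$,
and $\mu>\kappa^+$ is a cardinal, then in a cardinal preserving extension
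$$\ros_\kappa=\kappa^+<\mu\leq\rr_\kappa(\theta)\leq\rr_\kappa.$$
In particular $\ros_\kappa<\rr_\kappa$ can be forced for any
$\kappa\geq\omega_2$.
\end{theor}

\begin{proof}
For $\kappa\leq\omega_1$ we have $\rr_\kappa(\kappa)=\rr_\kappa$ by Lemma
\ref{steps}. So the first assertion follows from Proposition \ref{easy}.

Let $V$ satisfy GCH, and force with the partial functions from
$\mu\times\kappa$ to $\theta$ of size less than $\theta$. This forcing is
${<}\theta$-closed and has the $\theta^+$-chain condition, so it preserves
cardinals. In the extension, a family $\F\subseteq[\kappa]^\kappa$ of size less
than $\mu$ is added by the coordinates in $I\times\kappa$ for some
$I\subseteq\mu$ in $V$ with $|I|<\mu$. For $\xi\in\mu\setminus I$, the generic
function on $\{\xi\}\times\kappa$ takes every value on each member of $\F$, by
density. Hence $\rr_\kappa(\theta)\geq\mu$.

Let $M$ be a Rosenthal matrix in the extension. By the chain condition there is
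a set mapping $F\in V$ with $F_M(\alpha)\subseteq F(\alpha)$ and
$|F(\alpha)|\leq\theta$ for all $\alpha$. Hajnal's theorem, applied in $V$ with
$\chi=\theta^+$, gives $A\in[\kappa]^\kappa\cap V$ with $M(\alpha,A)=0$ for all
$\alpha\in A$. So $[\kappa]^\kappa\cap V$ is a Rosenthal family of size
$\kappa^+$. Finally, $\ros_\kappa\geq\rr_\kappa(\kappa)>\kappa$. The last
assertion is the case $\theta=\omega$.
\end{proof}

\end{document}
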